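\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Hh}{\mathcal{H}_h}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Sharp continuum limits for elliptic operators\\ on periodic graphs}
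\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second order difference operators with variable coefficients on an arbitrary periodic graph are considered, and their generalized norm resolvent convergence to elliptic operators on $\R^d$ is proved. The potential may be discontinuous, have Coulomb singularities and grow faster than exponentially. We determine the optimal rate for every H\"older exponent $\alpha\in(0,1]$ of the coefficients. It is $h^\alpha$ if the coefficients are evaluated at lattice points. If they are averaged, it is $h^{2\alpha}$ under a balance condition, and in general it is $h^{2\alpha}$, $h\log(1/h)$ or $h$ according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. For scalar measurable coefficients we give a necessary and sufficient condition for the convergence.
\end{abstract}

\section{Introduction}

Nakamura and Tadano \cite{NT} proved that discrete Schr\"odinger operators on $h\Z^d$ converge to their continuum counterparts in the generalized norm resolvent sense as $h\to0$. Results of this type are now available for Fourier multipliers \cite{CGJ1}, Dirac operators \cite{CGJ2}, the half space \cite{CGJ3} and Hodge--Dirac operators \cite{MP}; see also \cite{IJ} for the convergence of solutions on several lattices. The work closest to ours is that of Mikami, Nakamura and Tadano \cite{MNT}, who treat three situations separately. For constant weights on a graph with one vertex per period, they prove the rate $O(h^2)$ without potential, and convergence with a continuous, slowly varying potential. For the hexagonal lattice without potential, they prove the rate $O(h^2)$. For $C^1$ coefficients on the square lattice, they prove the rate $O(h^\alpha)$ for every $\alpha<1$.

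In this paper we first prove one estimate which holds on every periodic graph, for bounded measurable coefficients, and for potentials which need not be continuous or bounded from below. It shows in particular that the Laplacian of any periodic graph, suitably placed in $\R^d$, converges at the rate $O(h^2)$ even when such a potential is added. This rate persists for balanced Lipschitz coefficients. Here the coefficients and the potential are discretized by local averages. If point values are used, as in \cite{NT,MNT}, we obtain the endpoint rates which are missed there, and uniform continuity of the coefficients is enough for the convergence.

We then ask whether any regularity of the coefficients is needed. None is needed if the potential is confining, but in general the convergence can fail for a smooth bounded coefficient. For scalar coefficients we find the exact condition. For matrix-valued coefficients we prove only that this condition is sufficient.

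Finally we show that our rates are optimal for every H\"older exponent, including a logarithmic factor at the exponent $1/2$. The lower bounds are statements about spectra, so no choice of isometric identification operators can improve the rates.

Several of our tools come from neighbouring subjects. Averaging of nonsmooth data is classical in the theory of difference schemes (see \cite{JS}). The effective matrix and the harmonic position of a periodic graph go back to Kotani and Sunada \cite{KS}. Norm resolvent estimates in homogenization were developed by Birman and Suslina \cite{BS}, and our trial function is a lattice version of the smoothed first approximation described in \cite{ZP}. See Senik \cite{Se} for locally periodic differential operators, and Borisov \cite{Bo} for a criterion of norm resolvent convergence under lower order perturbations. In contrast to \cite{NT,MNT}, we do not estimate commutators with the identification operator. We use the variational formula for the resolvent, in which the error enters quadratically, as it does for Galerkin approximations. This doubles the exponent, and no discrete elliptic estimate is required.

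The paper is organized as follows. Section~\ref{sec-main} contains the definitions and the results. In Section~\ref{sec-av} we study averaging operators and construct identification operators. The convergence rates are proved in Section~\ref{sec-rate}, where the key step is Lemma~\ref{lem-trial}; examples are given at the end of that section. Section~\ref{sec-meas} treats measurable coefficients, and Section~\ref{sec-opt} the lower bounds.

\section{Main results}\label{sec-main}

\subsection{Periodic graphs and difference operators}

Let $\Lambda=L\Z^d$ be a lattice in $\R^d$, $d\ge1$, and let $|\Lambda|=|\det L|$. The vertex set of a \emph{periodic graph} is a disjoint union of cosets $p_v+\Lambda$, $v=1,\dots,n$; different vertices may have the same position. Its edges are the $\Lambda$-translates of finitely many edges $e=1,\dots,K$, where $e$ goes from $x_e\in p_{i(e)}+\Lambda$ to $y_e\in p_{t(e)}+\Lambda$. Multiple edges are allowed, and we suppose that the underlying undirected graph is connected. We fix masses $\nu_v>0$ with $\sum_v\nu_v=1$. For each $e$ we also fix a \emph{base point} $c_e\in\R^d$, at which the coefficients of the edge are read. We write
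\[
l_e=y_e-x_e,\qquad d_e=\tfrac12(x_e+y_e)-c_e .
\]

For $0<h\le1$ and $p\in\R^d$, let $\ell^2_p=\ell^2(h(p+\Lambda))$ with the norm $\norm{w}^2=|\Lambda|h^d\sum_z|w(z)|^2$. We set $\Hh=\bigoplus_v\ell^2_{p_v}$ with $\norm{w}^2=\sum_v\nu_v\norm{w_v}^2$, and define $\nabla_h:\Hh\to\bigoplus_e\ell^2_{c_e}$ by
\begin{equation}\label{eq-grad}
(\nabla_hw)_e(z)=h^{-1}\bigl(w_{t(e)}(z+h(y_e-c_e))-w_{i(e)}(z+h(x_e-c_e))\bigr).
\end{equation}

\begin{ass}\label{ass-B}
$B(x)$ is a measurable function on $\R^d$ with values in the real symmetric $K\times K$ matrices, $c_0\le B(x)\le c_0^{-1}$ for some $c_0>0$, and $B_{ee'}=0$ unless $c_e=c_{e'}$.
\end{ass}

\begin{ass}\label{ass-V}
$V=V_1+V_2$ with real measurable $V_1$, $V_2$, where $V_2$ is $\triangle$-bounded with relative bound zero. There are $c_1\geq1$ and a locally Lipschitz function $W\ge1$ such that $c_1^{-1}W\le V_1\le c_1W$, and for each $\delta>0$,
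\[
|\nabla W|\le\delta W^{3/2}+C_\delta W .
\]
\end{ass}

The potentials of \cite{NT,MNT} satisfy Assumption~\ref{ass-V}, with $V_2$ constant and $W$ a multiple of a mollification of $V_1$. One may also take $W=e^{|x|^2}$. The function $V_2$ may be any uniformly locally $L^p$ function with $p=2$ if $d\le3$, and $p>d/2$ if $d\geq4$ (\cite{RS}, Theorem~XIII.96). This includes the Coulomb potential on $\R^3$.

We discretize functions by means of the hat function $\psi(x)=\prod_{k=1}^d(1-|(L^{-1}x)_k|)_+$. We write
\[
\psi_{h;z}(x)=\psi(h^{-1}(x-z)),\qquad
[F]_h(z)=\frac1{|\Lambda|h^d}\int\psi_{h;z}(x)F(x)\,dx,
\]
and we set
\[
H_h=\nabla_h^*[B]_h\nabla_h+[V]_h\quad\text{on }\Hh .
\]
If $B$ and $V$ are continuous, we also consider $H_h'=\nabla_h^*B\nabla_h+V$, which is defined with point values. Weighted graph Laplacians correspond to diagonal $B$. The operators $P_h^+$ and $P_h^-$ of \cite{MNT} are the operators $H_h'$ for $\Lambda=\Z^d$, $n=1$, $p_1=c_e=0$, and the edges $[0,\mathbf e_k]$ and $[-\mathbf e_k,0]$, respectively, where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis. We call these choices the \emph{forward} and the \emph{backward scheme}.

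To describe the limit, we define matrices $\sG$ and $\sD$ by $(\sG\xi)_e=l_e\cdot\xi$ and $(\sD\phi)_e=\phi_{t(e)}-\phi_{i(e)}$, and a symmetric matrix $a(x)$ by
\begin{equation}\label{eq-a}
\xi\cdot a(x)\xi=\min_{\phi\in\R^n}(\sG\xi+\sD\phi)\cdot B(x)(\sG\xi+\sD\phi),\qquad\xi\in\R^d .
\end{equation}
Since the graph is connected, $\sG\xi+\sD\phi=0$ only if $\xi=0$ and $\phi$ is constant. Hence $a$ is uniformly elliptic, and there is a unique minimizer $\phi=\chi(x)\xi$ with $\sum_v\phi_v=0$. The matrices $a$ and $\chi$ are smooth functions of $B$, and
\begin{equation}\label{eq-cell}
\sD^TB(\sG+\sD\chi)=0,\qquad \sG^TB(\sG+\sD\chi)=a .
\end{equation}
For the forward and backward schemes, $a=B$. The limit operator is
\[
H=-\dv(a(x)\nabla)+V(x)\quad\text{on }L^2(\R^d),
\]
with the form domain $H^1(\R^d)\cap\mathcal D(W^{1/2})$.

We say that $B$ is \emph{balanced} if, for almost every $x$ and all $\xi,\eta\in\R^d$,
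\begin{equation}\label{eq-bal}
\sD^TB(x)\sG=0,\qquad\sum_e(B(x)\sG\eta)_e\,(l_e\cdot\xi)(d_e\cdot\xi)=0 .
\end{equation}
The first condition means $\chi=0$, and is automatic if $n=1$. For diagonal $B$ it says that every vertex is the weighted barycenter of its neighbours. The second condition holds if the base points are the midpoints of the edges.

\subsection{Rates of convergence}

Let $A_h:L^2(\R^d)\to\Hh$ be the restriction of $[u]_h$ to the vertices. A family of isometries $J_h:\Hh\to L^2(\R^d)$ is \emph{of order $k$} if
\begin{equation}\label{eq-order}
\norm{J_hA_hu-u}\le Ch^k\norm{u}_{H^k},\qquad 0<h\le1 .
\end{equation}
Families of order $2$ exist on every periodic graph, and they are also of order $1$. The isometries constructed in \cite{MNT} for $n=1$ are examples (see Subsection~\ref{subsec-J}). We fix $\mu\in\C\setminus\R$ and write
\[
\Err_h=\norm{J_h(H_h-\mu)^{-1}J_h^*-(H-\mu)^{-1}}_{\mathcal B(L^2(\R^d))}.
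\]
We define $\Err_h'$ in the same way from $H_h'$.

Let $\tau_yF=F(\cdot+y)$ and $\omega(F;t)=\sup_{|y|\le t}\norm{\tau_yF-F}_{L^\infty}$. We measure the regularity of $B$ by
\[
\rho(t)=\sup_{|y|\le t}\bigl\|\,|\tau_yB-B|\,\nabla(H-i)^{-1}\bigr\|.
\]
Clearly $\rho(t)\le C\omega(B;t)$.

\begin{thm}\label{thm-main}
Suppose Assumptions~\ref{ass-B} and \ref{ass-V}, and let $0<h\le1$.
\begin{enumerate}
\item[\rm(i)] If $J_h$ is of order $1$, then
$\displaystyle\Err_h\le Ch\Bigl(1+\int_h^1\frac{\rho(t)^2}{t^2}\,dt\Bigr)$.
\item[\rm(ii)] If $B$ is balanced and $J_h$ is of order $2$, then $\Err_h\le C\bigl(h^2+\rho(h)^2\bigr)$.
\end{enumerate}
The constant $C$ depends only on the graph (with its masses and base points), on $\mu$, and on the constants in the assumptions and in \eqref{eq-order}.
\end{thm}

Since $J_h^*J_h=1$, the same bounds hold for $J_h^*(H-\mu)^{-1}J_h-(H_h-\mu)^{-1}$. By \eqref{eq-mu} below, for large $M$ they also hold for the Hausdorff distance between $\sigma((H_h+M)^{-1})\cup\{0\}$ and $\sigma((H+M)^{-1})$.

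\begin{cor}\label{cor-const}
Consider any connected periodic graph with periodic positive weights on the edges. The points $p_v$ can be moved, without changing $H$, so that $\Err_h=O(h^2)$ for every $V$ satisfying Assumption~\ref{ass-V} and every $J_h$ of order $2$.
\end{cor}

For point values we have the following result.

\begin{thm}\label{thm-point}
Suppose Assumptions~\ref{ass-B} and \ref{ass-V} with $V_2$ constant, and suppose that $B$ and $1/V_1$ are uniformly continuous. If $J_h$ is of order $1$, then
\[
\Err_h'\le C\bigl(h+\omega(B;h)+\omega(1/V_1;h)\bigr),\qquad0<h\le1 .
\]
If $B$ is balanced and $J_h$ is of order $2$, the term $h$ may be replaced by $h^2$.
\end{thm}

In particular, Theorem~2.5 of \cite{MNT} holds with $\alpha=1$, and the convergence in Theorem~2.2 of \cite{MNT} holds on every periodic graph.

\subsection{Measurable coefficients}

Let $U(x,r)$ denote the open ball with center $x$ and radius $r$. We consider the condition
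\begin{equation}\label{eq-C}
\lim_{y\to0}\ \sup_{x\in\R^d}\int_{U(x,1)\cap\{W\le\lambda\}}|\tau_yB-B|\,dx'=0\quad\text{for every }\lambda>0 .
\end{equation}

\begin{thm}\label{thm-iff}
Suppose Assumptions~\ref{ass-B} and \ref{ass-V}, and let $J_h$ be of order $1$. If \eqref{eq-C} holds, then $\Err_h\to0$ as $h\to0$. If $B(x)=b(x)B_0$ with a scalar function $b$ and a constant matrix $B_0$, then \eqref{eq-C} is also necessary for $\Err_h\to0$.
\end{thm}

Condition \eqref{eq-C} holds for every measurable $B$ if $V_1(x)\to\infty$ as $|x|\to\infty$, and for every $V$ if $B$ is periodic. It fails for $b(x)=2+\sin|x|^2$ and $V=0$.

\subsection{Optimality}

Suppose $\omega(B;t)\le Ct^\alpha$, and in the last line below suppose also $\omega(1/V_1;t)\le Ct^\alpha$. Theorems~\ref{thm-main} and \ref{thm-point} give the following rates as $h\to0$.
\[
\begin{array}{l|ccc}
 &0<\alpha<1/2&\alpha=1/2&1/2<\alpha\le1\\ \hline
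\text{averages, balanced}&h^{2\alpha}&h&h^{2\alpha}\\
\text{averages, general}&h^{2\alpha}&h\log(1/h)&h\\
\text{point values}&h^\alpha&h^{1/2}&h^\alpha
\end{array}
\]
The next theorem shows that no entry of this table can be improved. We write $E$, $E_h$ and $E_h'$ for the bottoms of the spectra of $H$, $H_h$ and $H_h'$. If $V\ge0$, then for \emph{arbitrary} isometries $J_h$ we have
\begin{equation}\label{eq-EE}
\Err_h\ge c\,\bigl|(E_h+1)^{-1}-(E+1)^{-1}\bigr|
\end{equation}
by \eqref{eq-mu}, and similarly for $\Err_h'$.

\begin{thm}\label{thm-opt}
In {\rm(i)--(iii)} let $V(x)=|x|^2$.
\begin{enumerate}
\item[\rm(i)] Let $\omega$ be continuous, concave and increasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. For every graph and every balanced constant matrix $B_0$, there is $B=bB_0$ with $|b-1|\le1/2$ and $\omega(b;t)\le C\omega(t)$ such that
\[
\limsup_{h\to0}(E_h-E)/\omega(h)^2>0 .
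\]
For the forward or backward scheme and $B_0=I$, there is such a function $b$ with $\limsup_{h\to0}(E_h'-E)/\omega(h)>0$.
\item[\rm(ii)] For the forward scheme with $B=(2+\tanh x_1)I$, we have $E_h,E_h'\le E-ch$ for small $h$.
\item[\rm(iii)] There are a periodic graph in $\R$ and a diagonal $B$ with $\omega(B;t)\le Ct^{1/2}$ such that $E_h\le E-ch\log(1/h)$ for small $h$.
\item[\rm(iv)] If $B$ is constant and $V=0$, then $\Err_h\ge ch^2$ for arbitrary isometries $J_h$.
\end{enumerate}
\end{thm}

\section{Averaging and identification operators}\label{sec-av}

\subsection{Averages and interpolation}

Inner products are antilinear in the first argument. Let $\theta=\theta_h$ be the Fourier multiplier with the symbol $\min(1,h\jap\xi)$, where $\jap\xi=(1+|\xi|^2)^{1/2}$ and $\tau_y$ has the symbol $e^{iy\cdot\xi}$. We have
\begin{equation}\label{eq-theta}
\sup_{|y|\le Ch}\norm{\tau_yF-F}\le C'\norm{\theta F},\qquad
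\norm{\theta F}\le C\Bigl(h\norm F+\sup_{|y|\le h}\norm{\tau_yF-F}\Bigr).
\end{equation}
The second bound is obtained by averaging $|e^{iy\cdot\xi}-1|^2$ over $|y|\le h$. Splitting $F$ at the frequency $\jap\xi=h^{-1}$, we also see that for a linear map $T$,
\begin{equation}\label{eq-split}
\norm T\le C,\ \ \norm{TF}\le Ch^k\norm F_{H^k}\quad\Longrightarrow\quad\norm{TF}\le C'\norm{\theta^kF}.
\end{equation}

For $z\in h(p+\Lambda)$ we have $\sum_z\psi_{h;z}=1$ and $\sum_zz\,\psi_{h;z}(x)=x$. Let $A_{(p)}:L^2(\R^d)\to\ell^2_p$ be the restriction of $[F]_h$. It is a contraction, and $A_{(p)}^*w=\sum_zw(z)\psi_{h;z}$. For a weight $N\ge0$ we set
\[
\Sigma(N;w,F)=\sum_z\int\psi_{h;z}(x)N(x)|w(z)-F(x)|^2dx,\qquad w\in\ell^2_p .
\]
Note that $\Sigma(N;w,0)=\jap{w,[N]_hw}$.

\begin{lem}\label{lem-av}
Let $A=A_{(p)}$. Then:
\begin{enumerate}
\item[\rm(i)] $\Sigma(N;AF,F)\le C\sup_{|y|\le Ch}\int N|\tau_yF-F|^2dx$;
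\item[\rm(ii)] $|\jap{AF,AG}-\jap{F,G}|\le C\norm{\theta F}\norm{\theta G}$;
\item[\rm(iii)] $\norm{A^*AF-F}\le C\norm{\theta^2F}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\supp\psi_{h;z}$, Jensen's inequality gives
\[
|AF(z)-F(x)|^2\le Ch^{-d}\int_{|y|\le Ch}|F(x+y)-F(x)|^2dy,
\]
and (i) follows. Expanding the square, we find $\Sigma(1;AF,F)=\jap{F,(1-A^*A)F}$. Thus (ii) follows from (i), \eqref{eq-theta} and the Schwarz inequality for the operator $1-A^*A\ge0$. Finally, $A^*AF(x)=\int k(x,y)F(x+y)dy$, where $|k|\le Ch^{-d}$ and $k$ is supported in $|y|\le Ch$. This operator reproduces affine functions. Taylor's formula gives $\norm{A^*AF-F}\le Ch^2\norm F_{H^2}$, and (iii) follows from \eqref{eq-split}.
\end{proof}

For $w\in\ell^2_p$ we set $\norm{\delta_hw}^2=h^{-2}\sum_{k}\norm{w(\cdot+hL\mathbf e_k)-w}^2$. Then $\norm{\nabla A_{(p)}^*w}\le C\norm{\delta_hw}$. For $w\in\Hh$ we write $\tilde w_v=A_{(p_v)}^*w_v\in H^1(\R^d)$.

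\begin{lem}\label{lem-path}
For $w\in\Hh$ and each $v$,
\[
\norm{\delta_hw_v}+\norm{\nabla\tilde w_v}+h^{-1}\norm{\tilde w_v-\tilde w_1}+h^{-1}\norm{w-A_h\tilde w_1}\le C\norm{\nabla_hw}.
\]
\end{lem}

\begin{proof}
Each function on the left is bounded at a point by $Ch^{-1}$ times the oscillation of $w$ over the vertices within distance $Ch$ of that point. By connectedness and periodicity, any two such vertices are joined by a path with a bounded number of edges. We sum $\nabla_hw$ along these paths.
\end{proof}

\begin{lem}\label{lem-form}
For each $\e>0$ there is $C_\e$ such that, for all $h$ and $w\in\ell^2_p$,
\[
\jap{w,[\,|V_2|\,]_hw}\le\e\norm{\delta_hw}^2+C_\e\norm w^2 .
\]
In particular, $[\,|V_2|\,]_h\le Ch^{-2}$.
\end{lem}

\begin{proof}
By \cite{RS}, Theorem~X.18, we have $\int|V_2||F|^2\le\e\norm{\nabla F}^2+C_\e\norm F^2$. Let $w^\sharp(z)=\sum_{k\in\{-1,0,1\}^d}|w(z+hLk)|$ and $F=A_{(p)}^*w^\sharp$. Then $|w(z)|\le F$ on $\supp\psi_{h;z}$, so the left hand side is at most $\int|V_2|F^2$. It remains to note that $\norm{\nabla F}\le C\norm{\delta_hw}$ and $\norm F\le C\norm w$.
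\end{proof}

Let $A^{\rm v}=\bigoplus_vA_{(p_v)}$ and $A^{\rm e}=\bigoplus_eA_{(c_e)}$. We define $T_h:L^2(\R^d;\C^n)\to L^2(\R^d;\C^K)$ by the formula \eqref{eq-grad}, with $z$ ranging over $\R^d$. Directly from the definitions,
\begin{equation}\label{eq-inter}
\nabla_hA^{\rm v}=A^{\rm e}T_h,\qquad(A^{\rm e})^*\nabla_hw=T_h\tilde w .
\end{equation}
For $u\in H^1(\R^d)$, $\phi\in L^2(\R^d;\C^n)$ and $\mathbf 1=(1,\dots,1)$, we have
\begin{equation}\label{eq-exp}
T_h(u\mathbf 1+h\phi)=\sG\nabla u+\sD\phi+R_h(\nabla u,\phi),
\end{equation}
where
\begin{align*}
R_h(\nabla u,\phi)_e={}&\int_0^1(\tau_{h(x_e-c_e+sl_e)}-1)\,l_e\cdot\nabla u\,ds\\
&+(\tau_{h(y_e-c_e)}-1)\phi_{t(e)}-(\tau_{h(x_e-c_e)}-1)\phi_{i(e)} .
\end{align*}
Thus $R_h$ is a matrix Fourier multiplier whose symbol is bounded by $C\min(1,h\jap\xi)$.

\subsection{Construction of the identification operators}\label{subsec-J}

Let $S_h$ be the Fourier projection onto $\{|\xi|\le\delta/h\}$, with $\delta>0$ small. By Parseval's identity, the restriction of $u\in\Ran S_h$ to any coset $h(p+\Lambda)$ has the norm $\norm u$. Hence the restriction to the vertices is an isometry $K_h:\Ran S_h\to\Hh$. We let $J_h=K_h^{-1}$ on $\Ran K_h$, and extend it by any isometry from $(\Ran K_h)^\perp$ into the infinite dimensional space $\Ran(1-S_h)$. Then $J_hA_hS_hu=[S_hu]_h$. Since $\psi$ is even,
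\[
\norm{J_hA_hu-u}\le2\norm{(1-S_h)u}+\norm{[S_hu]_h-S_hu}\le Ch^2\norm u_{H^2}.
\]
So $J_h$ is of order $2$.

If $J_h$ is the isometry of \cite{MNT} built from a function $\varphi$, then $J_hK_h$ is the Fourier multiplier $|\Lambda|^{-1/2}\hat\varphi(h\,\cdot)$, in the notation of that paper. The same computation shows that $J_h$ is of order $2$ if $\hat\varphi>0$ near the origin, as in the construction given there. For the other admissible $\varphi$ it is of order $1$ after multiplication by a constant phase, which does not affect $\Err_h$.

By \eqref{eq-split}, a family of order $k$ satisfies
\begin{equation}\label{eq-J1}
\norm{J_hA_hu-u}\le C\norm{\theta^ku}.
\end{equation}
In particular, order $2$ implies order $1$. Writing $J_hw-\tilde w_1=J_h(w-A_h\tilde w_1)+(J_hA_h-1)\tilde w_1$, we obtain from Lemma~\ref{lem-path}, for $J_h$ of order $1$,
\begin{equation}\label{eq-J2}
\norm{J_hw-\tilde w_v}\le Ch(\norm{\nabla_hw}+\norm w),\qquad v=1,\dots,n .
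\end{equation}

\section{Rates of convergence: Proof of Theorems~\ref{thm-main} and \ref{thm-point}}\label{sec-rate}

By Lemmas~\ref{lem-path} and \ref{lem-form} there is a constant $M$, which does not depend on $h$ or $V_1$, such that
\begin{equation}\label{eq-coer}
\jap{w,(H_h+M)w}\ge c\norm{\nabla_hw}^2+\jap{w,[V_1+|V_2|+1]_hw},
\end{equation}
and such that the analogous inequality holds for $H+M$. Let $T=J_h(H_h+M)^{-1}J_h^*$, $T_0=(H+M)^{-1}$ and $\zeta=\mu+M$. Since $J_h$ is an isometry,
\begin{equation}\label{eq-mu}
J_h(H_h-\mu)^{-1}J_h^*-(H-\mu)^{-1}=(1-\zeta T)^{-1}(T-T_0)(1-\zeta T_0)^{-1}.
\end{equation}
The outer factors and their inverses are bounded uniformly in $h$. Hence $\Err_h$ is comparable to $\norm{T-T_0}$. In this section and the next we therefore replace $V$ by $V_1+V_2+M$, and study $J_hH_h^{-1}J_h^*-H^{-1}$.

\subsection{Estimates for the limit operator}

For $f\in L^2(\R^d)$ we set
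\[
u=H^{-1}f,\quad\phi=\chi\nabla u,\quad g=\sG\nabla u+\sD\phi,\quad j=Bg,\quad Y=(\nabla u,\phi,j),
\]
and $F=f-Vu$. By \eqref{eq-cell},
\begin{equation}\label{eq-flux}
\sD^Tj=0,\qquad\sG^Tj=a\nabla u,\qquad-\dv(a\nabla u)=F .
\end{equation}

\begin{lem}\label{lem-apriori}
$\norm{Wu}+\norm{W^{1/2}\nabla u}+\norm{V_2u}+\norm F\le C\norm f$.
\end{lem}

\begin{proof}
We use a weighted energy estimate of the type known from the separation problem \cite{EG}. Let $H_1=-\dv(a\nabla)+V_1$, $f_1\in L^2$ and $u_1=H_1^{-1}f_1$, so that $\norm{W^{1/2}u_1}\le C\norm{f_1}$. The function $W_m=\min(W,m)$ is bounded and Lipschitz, and it satisfies the same gradient bound as $W$. Testing the equation with $W_mu_1$ gives
\begin{align*}
c\norm{W_m^{1/2}\nabla u_1}^2+c\norm{W_mu_1}^2\le{}&\norm{f_1}\norm{W_mu_1}\\
&+C\norm{W_m^{1/2}\nabla u_1}\bigl(\delta\norm{W_mu_1}+C_\delta\norm{W^{1/2}u_1}\bigr).
\end{align*}
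We fix a small $\delta$ and let $m\to\infty$. This yields $\norm{Wu_1}+\norm{W^{1/2}\nabla u_1}\le C\norm{H_1u_1}$.

By Aronson's theorem \cite{Ar}, the heat kernel of $-\dv(a\nabla)$ is at most $Ct^{-d/2}e^{-|x-y|^2/(Ct)}$. Since $V_1\ge0$, the same bound holds for $H_1$. Hence $|(H_1+\lambda)^{-1}f|\le C(-C\triangle+\lambda)^{-1}|f|$ pointwise, and $\norm{V_2(H_1+\lambda)^{-1}}\to0$ as $\lambda\to\infty$. By the Kato--Rellich theorem, $\mathcal D(H)=\mathcal D(H_1)$ and $\norm{H_1u}+\norm{V_2u}\le C\norm f$. The lemma follows.
\end{proof}

\begin{lem}\label{lem-mod}
$\norm{\theta_tY}\le C(t+\rho(t))\norm f$ for $0<t\le1$.
\end{lem}

\begin{proof}
Let $|y|\le t$ and $w=\tau_yu-u$. From \eqref{eq-flux},
\[
\jap{(\tau_ya)\nabla w,\nabla w}=-\jap{(\tau_ya-a)\nabla u,\nabla w}+\jap{F,\tau_{-y}w-w}.
\]
Since $|\tau_ya-a|\le C|\tau_yB-B|$, we get $\norm{\nabla w}\le C(t+\rho(t))\norm f$. Next, $Y=\Gamma(B)\nabla u$ with a smooth matrix function $\Gamma$. Thus $|\tau_yY-Y|\le C|\nabla w|+C|\tau_yB-B||\nabla u|$, and we apply \eqref{eq-theta}.
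\end{proof}

\subsection{The trial function}

We first cut off the potential at the height $h^{-2}$. Let
\[
V^\flat=\min(V_1,h^{-2})+V_2+M,\qquad W^\flat=\min(W,h^{-2}),\qquad N=W^\flat+|V_2| ,
\]
so that $|V^\flat|\le CN$. Assumption~\ref{ass-V} implies that $W^{-1/2}$ is Lipschitz. Hence $(W^\flat)^{-1/2}$ is uniformly Lipschitz, and it is at least $h$. It follows that
\begin{equation}\label{eq-slow}
W^\flat(x)\le C'W^\flat(x')\quad\text{if }|x-x'|\le Ch .
\end{equation}

Let $H_h^\flat$ be the operator with the potential $V^\flat$. We write $q^\flat(w,w')=\jap{w,H_h^\flat w'}$ and $\norm w_\flat^2=q^\flat(w,w)$. By \eqref{eq-coer} and Lemma~\ref{lem-form},
\begin{equation}\label{eq-flat}
c\bigl(\norm{\nabla_hw}^2+\jap{w,[N]_hw}\bigr)\le\norm w_\flat^2\le Ch^{-2}\norm w^2 .
\end{equation}
Let $Z$ be the set of vertices $z$ such that $\supp\psi_{h;z}$ meets $\{V_1>h^{-2}\}$. By \eqref{eq-slow}, $W^\flat\ge ch^{-2}$ on $\supp\psi_{h;z}$ for $z\in Z$. In particular,
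\begin{equation}\label{eq-Z}
\norm{1_Zw}\le Ch\norm w_\flat .
\end{equation}

Now we set
\[
u_h=A^{\rm v}(u\mathbf 1+h\phi),\qquad f_h=J_h^*f,\qquad\kappa=\norm{\theta Y}+h\norm f .
\]
We let $\Theta=\norm{\theta^{1/2}Y}^2+h\norm f^2$ in the case (i) of Theorem~\ref{thm-main}, and $\Theta=\kappa^2$ in the case (ii). In both cases $\kappa^2\le2\Theta$.

\begin{lem}\label{lem-trial}
For all $w\in\Hh$,
\begin{gather}
|q^\flat(u_h,w)-\jap{f_h,w}|\le C\kappa\norm w_\flat,\label{eq-res}\\
\bigl|2\Re\jap{f_h,u_h}-\norm{u_h}_\flat^2-\jap{f,u}\bigr|\le C\Theta,\label{eq-en}\\
\norm{1_Zu_h}_\flat\le Ch\norm f .\label{eq-cut}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: local errors.} By \eqref{eq-inter} and \eqref{eq-exp}, $\nabla_hu_h=A^{\rm e}(g+r)$, where $r=R_h(\nabla u,\phi)$ and $\norm r\le C\kappa$. Lemma~\ref{lem-av}(i) and \eqref{eq-theta} give
\begin{equation}\label{eq-S1}
\Sigma\bigl(1;(\nabla_hu_h)_e,g_e\bigr)\le C\kappa^2,\qquad e=1,\dots,K .
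\end{equation}
We claim that also
\begin{equation}\label{eq-S2}
\Sigma\bigl(N;(u_h)_v,u\bigr)\le C\kappa^2,\qquad v=1,\dots,n .
\end{equation}
Let $A=A_{(p_v)}$ and $|y|\le Ch$. By \eqref{eq-slow} and the form boundedness of $V_2$,
\[
\int N|\tau_yu-u|^2dx\le Ch^2\norm{W^{1/2}\nabla u}^2+C\norm{\tau_yu-u}_{H^1}^2\le C\kappa^2 .
\]
Thus $\Sigma(N;Au,u)\le C\kappa^2$ by Lemma~\ref{lem-av}(i). For the remaining part of $(u_h)_v$, we use \eqref{eq-slow}, Lemma~\ref{lem-form} and the fact that $A$ commutes with translations by $h\Lambda$:
\[
h^2\jap{A\phi_v,[N]_hA\phi_v}\le Ch^2\norm{W^{1/2}\phi}^2+Ch^2\norm{\delta_hA\phi_v}^2\le C\kappa^2 .
\]
This proves \eqref{eq-S2}.

\emph{Step 2: proof of \eqref{eq-res}.} On each block of edges with a common base point, the value of $[B]_h\nabla_hu_h-A^{\rm e}j$ at $z$ is the average of $B(x)(\nabla_hu_h(z)-g(x))$ against $\psi_{h;z}$. Similarly, $[V^\flat]_hu_h-A_h(V^\flat u)$ is the average of $V^\flat(x)(u_h(z)-u(x))$. By the Schwarz inequality, \eqref{eq-S1}, \eqref{eq-S2} and \eqref{eq-flat},
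\[
q^\flat(u_h,w)=\jap{A^{\rm e}j,\nabla_hw}+\jap{A_h(V^\flat u),w}+O(\kappa\norm w_\flat).
\]
We write $\tilde w=\tilde w_1\mathbf 1+h\vartheta$. Lemma~\ref{lem-path} gives $\norm{\nabla\tilde w_1}+\norm\vartheta\le C\norm w_\flat$. We use \eqref{eq-inter} and \eqref{eq-exp}, move $R_h$ onto $j$, and then use \eqref{eq-flux}:
\begin{align*}
\jap{A^{\rm e}j,\nabla_hw}&=\jap{j,\sG\nabla\tilde w_1+\sD\vartheta}+O(\norm{\theta j}\norm w_\flat)\\
&=\jap{F,\tilde w_1}+O(\kappa\norm w_\flat).
\end{align*}
The function $A_h((V-V^\flat)u)$ is supported in $Z$. Hence \eqref{eq-Z} and Lemmas~\ref{lem-path} and \ref{lem-apriori} give
\[
\jap{A_h(V^\flat u),w}=\sum_v\nu_v\jap{Vu,\tilde w_v}+O(\kappa\norm w_\flat)=\jap{Vu,\tilde w_1}+O(\kappa\norm w_\flat).
\]
Finally, $F+Vu=f$, and $\jap{f,\tilde w_1}=\jap{f_h,w}+O(\kappa\norm w_\flat)$ by \eqref{eq-J2}. This proves \eqref{eq-res}.

\emph{Step 3: the energy.} For $\gamma\in\C^K$ we have the pointwise identity
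\[
\bar\gamma\cdot B\gamma=2\Re(\bar j\cdot\gamma)-\bar j\cdot g+\overline{(\gamma-g)}\cdot B(\gamma-g).
\]
We apply it on each block with $\gamma=\nabla_hu_h(z)$, integrate against $\psi_{h;z}$, and sum over $z$. By \eqref{eq-S1} and Lemma~\ref{lem-av}(ii),
\begin{align*}
\jap{\nabla_hu_h,[B]_h\nabla_hu_h}&=2\Re\jap{A^{\rm e}j,A^{\rm e}(g+r)}-\jap{j,g}+O(\kappa^2)\\
&=\jap{j,g}+2\Re\jap{j,r}+O(\kappa^2).
\end{align*}
In the same way, \eqref{eq-S2} gives
\[
\jap{u_h,[V^\flat]_hu_h}=2\Re\sum_v\nu_v\jap{V^\flat u,(\tilde u_h)_v}-\jap{V^\flat u,u}+O(\kappa^2).
\]
Let $k=1$ in the case (i) and $k=2$ in the case (ii). By Lemma~\ref{lem-av}(iii) and \eqref{eq-J1},
\[
\norm{(\tilde u_h)_v-u}+\norm{J_hu_h-u}\le C\bigl(\norm{\theta^ku}+h\norm\phi\bigr).
\]
The right hand side, multiplied by $\norm f$, is at most $C\Theta$. Indeed, in the case (i) it is $O(h\norm f)$, while in the case (ii) we have $\phi=0$ and $\norm{\theta^2u}\le Ch\kappa$. Moreover $0\le V-V^\flat\le h^2V_1^2$, so $\jap{V^\flat u,u}=\jap{Vu,u}+O(\kappa^2)$. Since $\jap{j,g}+\jap{Vu,u}=\jap{f,u}$, we arrive at
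\[
2\Re\jap{f_h,u_h}-\norm{u_h}_\flat^2=\jap{f,u}-2\Re\jap{j,r}+O(\Theta).
\]

It remains to estimate $\jap{j,r}$. The bound on the symbol of $R_h$ gives $|\jap{j,r}|\le C\norm{\theta^{1/2}Y}^2$, which settles the case (i). In the case (ii), for $h\jap\xi\le1$ we have
\[
\hat r_e(\xi)=\bigl(ih\,d_e\cdot\xi+O(h^2|\xi|^2)\bigr)\,i(l_e\cdot\xi)\,\hat u(\xi).
\]
Since $j=B\sG\nabla u$, the second condition in \eqref{eq-bal} implies $\sum_e\hat j_e(\xi)(l_e\cdot\xi)(d_e\cdot\xi)=0$. So the terms of first order in $h$ cancel in $\sum_e\overline{\hat j_e}\,\hat r_e$. For $h\jap\xi\ge1$ the symbol of $\theta$ equals $1$. Therefore $|\jap{j,r}|\le C\norm{\theta j}\norm{\theta\nabla u}\le C\kappa^2$, and \eqref{eq-en} is proved.

\emph{Step 4: proof of \eqref{eq-cut}.} We have $W\ge ch^{-2}$ on $\supp\psi_{h;z}$ for $z\in Z$. Hence
\[
\norm{1_Zu_h}\le Ch^2\bigl(\norm{Wu}+\norm{W^{1/2}\phi}\bigr)\le Ch^2\norm f,
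\]
and we apply \eqref{eq-flat}.
\end{proof}

\begin{prop}\label{prop-key}
$|\jap{f_h,H_h^{-1}f_h}-\jap{f,H^{-1}f}|\le C\Theta$.
\end{prop}

\begin{proof}
Let $w_0=(H_h^\flat)^{-1}f_h$. For every $w\in\Hh$,
\begin{equation}\label{eq-var}
\jap{f_h,w_0}=2\Re\jap{f_h,w}-\norm w_\flat^2+\norm{w-w_0}_\flat^2 .
\end{equation}
By \eqref{eq-res}, $\norm{u_h-w_0}_\flat\le C\kappa$. Taking $w=u_h$ and using \eqref{eq-en}, we obtain $\jap{f_h,w_0}=\jap{f,u}+O(\Theta)$.

Since $H_h\ge H_h^\flat$, we have $\jap{f_h,H_h^{-1}f_h}\le\jap{f_h,w_0}$. Conversely, the forms of $H_h$ and $H_h^\flat$ agree on $w=u_h-1_Zu_h$. The variational principle for $H_h$, \eqref{eq-var} and \eqref{eq-cut} give
\[
\jap{f_h,H_h^{-1}f_h}\ge2\Re\jap{f_h,w}-\norm w_\flat^2\ge\jap{f_h,w_0}-C\kappa^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The operator $J_hH_h^{-1}J_h^*-H^{-1}$ is self-adjoint, so its norm is the supremum of the left hand side in Proposition~\ref{prop-key} over $\norm f=1$. Thus (ii) follows from Lemma~\ref{lem-mod}. For (i) we use
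\[
\min(1,hs)\le h\int_h^\infty\min(1,ts)^2\,\frac{dt}{t^2},\qquad s>0 .
\]
It implies $\norm{\theta_h^{1/2}Y}^2\le h\norm Y^2+h\int_h^1\norm{\theta_tY}^2t^{-2}dt$, and we apply Lemma~\ref{lem-mod} again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-const}]
Here $B$ is constant and diagonal, so $\chi$ is constant and $\rho=0$. We add the $v$-th row of $\chi$ to $p_v$, and take the new midpoints as base points. This replaces $\sG$ by $\sG+\sD\chi$. The matrix $a$ is unchanged by \eqref{eq-a}, and $B$ becomes balanced by \eqref{eq-cell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-point}]
Let $\omega_h=\omega(B;h)+\omega(1/V_1;h)$, which is bounded. Let $q'$ be the form defined with the point values of $B$ and $V^\flat$. By \eqref{eq-slow}, $q'(w,w)$ is comparable to $\norm w_\flat^2$. We have $|B-[B]_h|\le C\omega_h$. The function $1/\min(V_1,h^{-2})=\max(1/V_1,h^2)$ oscillates no more than $1/V_1$, and hence \eqref{eq-slow} gives
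\[
D:=|V^\flat-[V^\flat]_h|\le C\min\bigl(\omega_h(W^\flat)^2,W^\flat\bigr).
\]
We use the first of these two bounds for the part of $u_h$ coming from $u$, and the second for the part coming from $h\phi$:
\[
\jap{u_h,Du_h}\le C\omega_h\norm{Wu}^2+Ch^2\norm{W^{1/2}\phi}^2\le C\beta,\qquad\beta=(\omega_h+h^2)\norm f^2 .
\]
Also $\jap{w,Dw}\le C\norm w_\flat^2$ and $\norm{\nabla_hu_h}\le C\norm f$. It follows that
\[
|(q'-q^\flat)(u_h,u_h)|\le C\beta,\qquad|(q'-q^\flat)(u_h,w)|\le C\beta^{1/2}\norm w_\flat .
\]
Thus Lemma~\ref{lem-trial} holds for $q'$, with $\kappa+\beta^{1/2}$ and $\Theta+\beta$ in place of $\kappa$ and $\Theta$. Since $V\geq V^\flat$, with equality at the vertices outside $Z$, the proof of Proposition~\ref{prop-key} applies to $H_h'$. Hence $\Err_h'$ is bounded by $C\omega_h$ plus the corresponding bound of Theorem~\ref{thm-main}. Finally, $\rho(t)\le C\min(1,t\omega_h/h)$ for $t\ge h$. This gives $\rho(h)^2+h\int_h^1\rho(t)^2t^{-2}dt\le C\omega_h$.
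\end{proof}

\subsection{Examples}

\begin{example}[Hexagonal, kagome and diamond lattices]
The standard Laplacian $h^{-2}\sum_{z'\sim z}(w(z)-w(z'))$ corresponds to $\nu_v=1/n$ and $B=I/n$. We take midpoints as base points. If every vertex is the barycenter of its neighbours, then $B$ is balanced and $a=n^{-1}\sum_el_el_e^T$. With edges of unit length, the limit is $-\frac34\triangle$ for the hexagonal lattice, $-\triangle$ for the kagome lattice, and $-\frac23\triangle$ for the diamond lattice. The rate is $O(h^2)$ for every $V$ satisfying Assumption~\ref{ass-V}. It remains so if the weights are multiplied by a Lipschitz function $b(x)$ with positive upper and lower bounds.
\end{example}

\begin{example}[Square lattice]
Let $a(x)$ be any bounded, uniformly elliptic, real symmetric matrix. We use the forward and the backward edges together, with $c_e=0$ and $B=\frac12(a\oplus a)$. This gives the mean of $P_h^+$ and $P_h^-$, with averaged coefficients. The forward and backward contributions to the sum in \eqref{eq-bal} cancel, so $B$ is balanced. Hence the rate is $O(h^2)$ if $a$ is Lipschitz.
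\end{example}

\section{Measurable coefficients: Proof of Theorem~\ref{thm-iff}}\label{sec-meas}

\subsection{Sufficiency}

By Meyers' theorem \cite{Me}, there is $p>2$, depending only on $d$ and the ellipticity constants, such that solutions of $-\dv(a\nabla u)=F$ satisfy
\[
\norm{\nabla u}_{L^p(U(x,1))}\le C\bigl(\norm u_{H^1(U(x,2))}+\norm F_{L^2(U(x,2))}\bigr).
\]
Let $1/s=1/2-1/p$. We cover $\R^d$ by unit balls whose doubles have bounded overlap. H\"older's inequality and Lemma~\ref{lem-apriori} give, for every $\lambda>0$,
\[
\int|\tau_yB-B|^2|\nabla u|^2dx\le C\Bigl(\lambda^{-1}+\sup_x\norm{\tau_yB-B}^2_{L^s(U(x,1)\cap\{W\le\lambda\})}\Bigr)\norm f^2 .
\]
Since $B$ is bounded, \eqref{eq-C} implies $\rho(t)\to0$ as $t\to0$. Then the bound in Theorem~\ref{thm-main}(i) tends to zero.

\subsection{Necessity}

Let $B=bB_0$, so that $a=ba_0$ with a constant matrix $a_0>0$. We suppose that $\Err_h\to0$ and that \eqref{eq-C} fails. We will show that certain translates of $b$ have no strongly convergent subsequence, although the resolvents behave as if $b$ could be replaced by the weak limit. As is familiar in homogenization theory, these two properties are incompatible.

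Since $A_h^*w=\sum_v\nu_v\tilde w_v$, the bounds \eqref{eq-J2} and \eqref{eq-coer} give $\norm{(J_h-A_h^*)H_h^{-1/2}}\le Ch$. Thus
\begin{equation}\label{eq-eps}
\e_h:=\norm{A_h^*H_h^{-1}A_h-H^{-1}}\to0 .
\end{equation}
Moreover, $\norm{\theta_h^{1/2}Y}\to0$ for fixed $f$. So Proposition~\ref{prop-key} shows that, for any data satisfying our assumptions,
\begin{equation}\label{eq-weak}
\jap{A_hf,H_h^{-1}A_hf}\to\jap{f,H^{-1}f}\qquad(h\to0).
\end{equation}

\emph{Step 1: translates.} Let \eqref{eq-C} fail for $\lambda_0$. Since $W^{-1/2}$ is Lipschitz, there is $r>0$ such that $W\le4\lambda_0$ on $U(x,3r)$ whenever $W(x)\le\lambda_0$. By a covering argument, there are $x_k$ and $y_k\to0$ with
\[
W(x_k)\le\lambda_0,\qquad\inf_k\int_{U(x_k,r)}|\tau_{y_k}b-b|\,dx>0 .
\]
Passing to a subsequence, we choose $\gamma_k\in\Lambda$ such that $x_k-\gamma_k$ converges to a point $x_*$. Let $U=U(x_*,2r)$, and let $b_k$, $V_{1,k}$, $V_{2,k}$ be the translates of $b$, $V_1$, $V_2$ by $\tau_{\gamma_k}$. Then $V_{1,k}$ is uniformly bounded on $U$, and no subsequence of $b_k$ converges in $L^1_{\rm loc}(U)$.

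Taking a further subsequence, we may assume that $b_k\rightharpoonup b_\infty$, $V_{2,k}\rightharpoonup V_{2,\infty}$ and $\min(V_{1,k},\lambda)\rightharpoonup V_{1,\infty}^\lambda$ weakly in $L^2_{\rm loc}$, for every integer $\lambda\ge1$. By weak lower semicontinuity, $V_{2,\infty}$ obeys the same relative bounds as $V_2$. We denote by $H_{(k)}$ the translated operator and by $q_k$ its form. We denote by $H^\lambda$ and $q^\lambda$ the operator and the form defined by $b_\infty$ and $V^\lambda_{1,\infty}+V_{2,\infty}+M$. These data satisfy our assumptions with $W=1$.

\emph{Step 2: an upper bound for the resolvents.} Let $h=1/m$ with an integer $m$. Then $\gamma_k\in h\Lambda$, so \eqref{eq-eps} holds for the translated data with the same $\e_h$. Let $H_{(k),h}^\lambda$ be the lattice operator for these data with $V_{1,k}$ replaced by $\min(V_{1,k},\lambda)$. By monotonicity,
\[
\jap{f,H_{(k)}^{-1}f}\le\jap{A_hf,(H^\lambda_{(k),h})^{-1}A_hf}+\e_h\norm f^2 .
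\]
For fixed $h$ and $\lambda$, the operators $H_{(k),h}^\lambda\ge1$ are uniformly bounded, and their coefficients converge at every site as $k\to\infty$. Hence their inverses converge strongly to $(H^\lambda_h)^{-1}$. We let $k\to\infty$ and then $m\to\infty$, and obtain from \eqref{eq-weak}
\[
\limsup_k\jap{f,H_{(k)}^{-1}f}\le\jap{f,(H^\lambda)^{-1}f}.
\]
The closed forms $q^\lambda$ increase with $\lambda$. By the monotone convergence theorem for forms which need not be densely defined \cite{Si}, their supremum $q_\infty$ is closed, and $(H^\lambda)^{-1}f\to Rf$. Here $Rf$ is the element of the form domain with $q_\infty(Rf,\cdot)=\jap{f,\cdot}$. Thus
\begin{equation}\label{eq-limsup}
\limsup_k\jap{f,H_{(k)}^{-1}f}\le\jap{f,Rf}.
\end{equation}
For large $\lambda$, the function $V^\lambda_{1,\infty}$ equals the weak limit of $V_{1,k}$ on $U$. So the form domain of $q_\infty$ contains $H_0^1(U)$, and $q_k(\varphi)\to q_\infty(\varphi)$ for $\varphi\in C_c^\infty(U)$.

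\emph{Step 3: strong convergence.} Let $\varphi\in C_c^\infty(U)$ and $\e>0$. The range of $R$ is dense in the form domain, since a vector orthogonal to it in the form sense is orthogonal to every $f$ in $L^2$. We choose $f$ with $q_\infty(Rf-\varphi)\le\e^2$. Then
\[
q_k(H_{(k)}^{-1}f-\varphi)=\jap{f,H_{(k)}^{-1}f}-2\Re\jap{f,\varphi}+q_k(\varphi),
\]
and by \eqref{eq-limsup} the upper limit of this expression is at most $q_\infty(Rf-\varphi)\le\e^2$. For $w\in H^1_0(U)$ we have
\[
q_k(\varphi,w)-q_\infty(\varphi,w)=q_k(\varphi-H_{(k)}^{-1}f,w)+q_\infty(Rf-\varphi,w),
\]
which is at most $C\e\norm w_{H^1}$ in absolute value for large $k$, uniformly in $w$. As $\e$ is arbitrary, the functional on the left tends to zero in $H^{-1}(U)$. Its potential part is weakly null in $L^2(U)$, and so tends to zero in $H^{-1}(U)$ by Rellich's theorem. With $\beta_k=b_k-b_\infty$, we conclude that
\[
\dv(\beta_ka_0\nabla\varphi)\to0\quad\text{in }H^{-1}(U).
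\]
Let $\zeta\in C_c^\infty(U)$. Choosing functions $\varphi$ which are linear near $\supp\zeta$, we get $\zeta\nabla\beta_k\to0$ in $H^{-1}(\R^d)$. By Rellich's theorem, $\zeta\beta_k$ and $\beta_k\nabla\zeta$ also tend to zero in $H^{-1}(\R^d)$. Therefore
\[
\norm{\zeta\beta_k}_{L^2}^2=\norm{\zeta\beta_k}_{H^{-1}}^2+\norm{\nabla(\zeta\beta_k)}_{H^{-1}}^2\to0 .
\]
This contradicts Step 1, and completes the proof.\qed

\section{Optimality: Proof of Theorem~\ref{thm-opt}}\label{sec-opt}

For $V=|x|^2$ the operator $H$ has compact resolvent. We write $E[b]$, $E_h[b]$, etc.\ to show the dependence on the coefficient. By \eqref{eq-EE}, the bounds of Theorems~\ref{thm-main} and \ref{thm-point} apply to $|E_h-E|$ and $|E_h'-E|$ for small $h$.

\begin{proof}[Proof of {\rm(i)}]
Let $a=ba_0$, and fix $\ell\ne0$ with $\ell\cdot\gamma\in\Z$ for all $\gamma\in\Lambda$. For an integer $m$ we set
\[
h=1/m,\qquad\e=\omega(1/m),\qquad\beta_m(x)=\cos(2\pi m\,\ell\cdot x).
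\]
Then $[\beta_m]_h=0$, because $\int\psi(x)e^{2\pi i\ell\cdot x}dx=0$. Also $\beta_m=1$ on $h\Lambda$, and $h/\e\to0$ as $m\to\infty$.

Let $b$ be Lipschitz with $|b-1|\le1/2$. We claim that, for all large $m$,
\begin{equation}\label{eq-drop}
E[b+\e\beta_m]\le E[b]-c\e^2,\qquad E[b+\e]\ge E[b]+c\e,
\end{equation}
with $c>0$ independent of $b$. Let $u\in H^2(\R^d)$ be the real normalized ground state for $b$, and let $s=\ell\cdot a_0\nabla u$. Since $\norm{\,|x|u}^2\le E[b]\le C$, the uncertainty principle gives $\norm s\ge c$. The same bound holds for the ground state for $b+\e$. Using the latter as a trial function for $b$, we get the second inequality in \eqref{eq-drop}.

For the first inequality we use the trial function $u+u_1$, where
\[
u_1=\frac{\e}{2\pi m}\,\zeta(x)\sin(2\pi m\,\ell\cdot x),\qquad\zeta\in C_c^\infty(\R^d;\R).
\]
Then $\nabla u_1=\e\zeta\beta_m\ell+O(\e h)$. Let $Q_b$ be the form of $H[b]-E[b]$. Since $Q_b(u,\cdot)=0$, the form of $H[b+\e\beta_m]-E[b]$ takes at $u+u_1$ the value
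\[
Q_b(u_1)+\e\int\beta_m\,\nabla(u+u_1)\cdot a_0\nabla(u+u_1)\,dx .
\]
The first term is at most $\e^2(C_1\norm\zeta^2+o(1))$, where $C_1$ does not depend on $b$. In the second term, the part quadratic in $u$ is $O(\e h)=o(\e^2)$, because $\nabla u\cdot a_0\nabla u\in W^{1,1}$. The mixed part is $\e^2(\int\zeta s\,dx+o(1))$, and the part quadratic in $u_1$ is $O(\e^3)$. If $\zeta$ is close to $-s/(2C_1)$ in $L^2$, the sum is at most $-\e^2\norm s^2/(5C_1)$ for large $m$. As $\norm{u+u_1}\to1$, this proves \eqref{eq-drop}.

In the balanced case, $E_h[b+\e\beta_m]=E_h[b]=E[b]+O(h^2)$ by Theorem~\ref{thm-main}. For the forward or backward scheme, $E_h'[b+\e\beta_m]=E_h'[b+\e]=E[b+\e]+O(h)$ by Theorem~\ref{thm-point}. The constants in these remainders depend on $b$ but not on $m$. Thus, for large $m$, we have respectively
\begin{equation}\label{eq-gap}
(E_h-E)[b+\e\beta_m]\ge c\e^2/2,\qquad(E_h'-E)[b+\e\beta_m]\ge c\e/2 .
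\end{equation}

We now set $b_1=1$ and $b_{k+1}=b_k+\e_k\beta_{m_k}$, where $\e_k=\omega(1/m_k)$. We choose $m_k$ inductively, so large that the relevant inequality in \eqref{eq-gap} holds for $b_k$, and that
\[
\e_1\le1/4,\qquad\e_k\le\e_{k-1}^3,\qquad m_k\e_k\ge2m_{k-1}\e_{k-1}.
\]
Let $b=\lim b_k$. Then $\norm{b-b_{k+1}}_{L^\infty}\le2\e_k^3$. By comparison of the forms, replacing $b_{k+1}$ by $b$ changes $E$, $E_h$ and $E_h'$ by $O(\e_k^3)$. Hence the asserted lower bounds hold along $h=1/m_k$. Finally,
\[
\omega(b;t)\le C\sum_{m_kt\le1}m_k\e_kt+C\sum_{m_kt>1}\e_k\le C\omega(t).
\]
Indeed, the first sum is bounded by twice its last term, the second by twice its first term, and $\omega(t)/t$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $b(x)=2+\tanh x_1$. The weight of the edge $[z,z+h\mathbf e_k]$ in $H_h$ is $[b]_h(z)$. Thus $H_h$ coincides with the operator which has the midpoints as base points and the balanced coefficient
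\[
a^h=\operatorname{diag}\bigl(b(\cdot-h\mathbf e_1/2),b,\dots,b\bigr).
\]
By Theorem~\ref{thm-main}(ii), whose constant is uniform in this family, $E_h=E[a^h]+O(h^2)$. If $u$ is the normalized ground state of $H$, then
\[
E[a^h]\le E+\int\bigl(b(x-h\mathbf e_1/2)-b(x)\bigr)|\partial_1u|^2dx\le E-ch .
\]
Moreover, $[b]_h-b$ and $[V]_h-V$ are uniformly $O(h^2)$, so $E_h'=E_h+O(h^2)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
We take $\Lambda=\Z$, $n=1$, $p_1=0$, and the two edges $[0,1]$ and $[-1,0]$, both with the base point $0$. With $\delta=1/20$, let
\[
\beta(x)=\delta\sum_{k\ge1}2^{-k/2}\sin(2\pi2^kx),\qquad\eta(x)=\delta\sum_{k\ge1}2^{-k/2}\cos(2\pi2^kx).
\]
These functions are H\"older continuous of order $1/2$, and are bounded by $1/8$. We set
\[
B=\operatorname{diag}(b_1,b_2),\qquad b_1=\tfrac12+\beta,\qquad b_2=(1+\eta)^{-1/2}-b_1 .
\]
Then Assumption~\ref{ass-B} holds, and $a=b_1+b_2=(1+\eta)^{-1/2}$.

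The total weight between $z$ and $z+h$ is $[b_1]_h(z)+[b_2]_h(z+h)$. So $H_h$ is the balanced nearest neighbour operator for
\[
a^h(x)=a(x+h/2)+\beta(x-h/2)-\beta(x+h/2),
\]
and $E_h=E[a^h]+O(h)$ by Theorem~\ref{thm-main}(ii). Let $u$ be the real normalized ground state of $H$, and let $\sigma=au'\in H^1(\R)$. The trial function $u(\cdot+h/2)$ gives
\[
E_h\le E+I_h+Ch,\qquad I_h=\int\bigl(\beta(x-h)-\beta(x)\bigr)(1+\eta(x))\,\sigma(x)^2dx .
\]
With $s_k=2\pi2^kh$, we have
\[
\beta(x-h)-\beta(x)=\delta\sum_k2^{-k/2}\bigl(-\sin s_k\cos(2\pi2^kx)+(\cos s_k-1)\sin(2\pi2^kx)\bigr).
\]
We multiply this series by $1+\eta$ term by term, and count the constant $1$ as the term with the index $l=0$. The nonconstant terms arising from the pair $(k,l)$ have amplitude at most $C2^{-(k+l)/2}2^kh$ and frequency at least $2^{k-1}$. Since $\sigma^2\in W^{1,1}$, they contribute $O(2^{-(k+l)/2}h)$ to $I_h$, which sums to $O(h)$. The constant term is
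\[
-\frac{\delta^2}2\sum_k2^{-k}\sin s_k=-\pi\delta^2h\log_2(1/h)+O(h).
\]
Hence $I_h=-\pi\delta^2\norm\sigma^2h\log_2(1/h)+O(h)$, and $\sigma\ne0$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Since $0\le H_h\le Ch^{-2}$, the spectrum of $J_h(H_h+1)^{-1}J_h^*$ does not meet $(0,ch^2)$. The spectrum of $(H+1)^{-1}$ is $[0,1]$. So the distance between these two operators is at least $ch^2/2$, and we apply \eqref{eq-mu}.
\end{proof}

\begin{rem}
We do not claim that Assumption~\ref{ass-V} is the weakest possible. However, the condition involving $W$ cannot simply be omitted from Theorem~\ref{thm-point}. On $h\Z$, let $B=1$ and
\[
V(x)=\bigl(\operatorname{dist}(x,\Z)+e^{-|x|}\bigr)^{-1/2}.
\]
Then $1/V$ is bounded and uniformly continuous. Slowly varying trial functions give $\inf\sigma_{\rm ess}(H)\le\int_0^1\operatorname{dist}(x,\Z)^{-1/2}dx=2\sqrt2$. Now let $h=1/m$ with an integer $m\ge2$. Since $V(k)\to\infty$ along the integers, a singular Weyl sequence for $H_h'$ tends to zero in $\ell^2(\Z)$. Hence $\inf\sigma_{\rm ess}(H_h')$ is at least the lowest discrete Dirichlet eigenvalue on $[0,1]$, which is $4h^{-2}\sin^2(\pi h/2)\ge8$. Comparing the essential norms of the resolvents, we see that $\Err_h'$ does not tend to zero for any isometries $J_h$.
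\end{rem}

\begin{thebibliography}{99}
\bibitem{Ar} D.~G. Aronson: Bounds for the fundamental solution of a parabolic equation. Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.
\bibitem{BS} M.~Sh. Birman, T.~A. Suslina: Second order periodic differential operators. Threshold properties and homogenization. St. Petersburg Math. J. \textbf{15} (2004), 639--714.
\bibitem{Bo} D.~I. Borisov: Homogenization for operators with arbitrary perturbations in coefficients. arXiv:2206.09331.
\bibitem{CGJ1} H. Cornean, H. Garde, A. Jensen: Norm resolvent convergence of discretized Fourier multipliers. J. Fourier Anal. Appl. \textbf{27} (2021), 71.
\bibitem{CGJ2} H. Cornean, H. Garde, A. Jensen: Discrete approximations to Dirac operators and norm resolvent convergence. J. Spectr. Theory \textbf{12} (2022), 1589--1622.
\bibitem{CGJ3} H. Cornean, H. Garde, A. Jensen: Discrete approximations to Dirichlet and Neumann Laplacians on a half-space and norm resolvent convergence. arXiv:2211.01974.
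\bibitem{EG} W.~N. Everitt, M. Giertz: Inequalities and separation for Schr\"odinger type operators in $L_2(\R^n)$. Proc. Roy. Soc. Edinburgh Sect. A \textbf{79} (1978), 257--265.
\bibitem{IJ} H. Isozaki, A. Jensen: Continuum limit for lattice Schr\"odinger operators. Rev. Math. Phys. \textbf{34} (2022), 2250001.
\bibitem{JS} B.~S. Jovanovi\'c, E. S\"uli: \emph{Analysis of Finite Difference Schemes}. Springer, 2014.
\bibitem{KS} M. Kotani, T. Sunada: Standard realizations of crystal lattices via harmonic maps. Trans. Amer. Math. Soc. \textbf{353} (2001), 1--20.
\bibitem{Me} N.~G. Meyers: An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.
\bibitem{MNT} K. Mikami, S. Nakamura, Y. Tadano: Continuum limit for Laplace and elliptic operators on lattices. arXiv:2307.08894.
\bibitem{MP} P. Miranda, D. Parra: Continuum limit for a discrete Hodge--Dirac operator on square lattices. arXiv:2304.00153.
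\bibitem{NT} S. Nakamura, Y. Tadano: On a continuum limit of discrete Schr\"odinger operators on square lattice. J. Spectr. Theory \textbf{11} (2021), 355--367.
\bibitem{RS} M. Reed, B. Simon: \emph{Methods of Modern Mathematical Physics}, Vols. II and IV. Academic Press, 1975 and 1978.
\bibitem{Se} N.~N. Senik: Homogenization for non-self-adjoint locally periodic elliptic operators. arXiv:1703.02023.
\bibitem{Si} B. Simon: A canonical decomposition for quadratic forms with applications to monotone convergence theorems. J. Funct. Anal. \textbf{28} (1978), 377--385.
\bibitem{ZP} V.~V. Zhikov, S.~E. Pastukhova: Operator estimates in homogenization theory. Russian Math. Surveys \textbf{71} (2016), 417--511.
\end{thebibliography}

\end{document}
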